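# One differential inequality for two-dimensional nematic liquid crystal flow with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liu and Zhang on global strong solutions of the nonhomogeneous incompressible nematic liquid crystal equations in $\mathbb R^2$, with vacuum and large initial velocity. The main step of the earlier proofs is a uniform $H^1$ estimate. We show that this step can be omitted: a single differential inequality leads from the energy bound directly to the $H^2$ bound. The proof works under a weaker smallness condition. It also constructs the solution, so no local existence theorem is assumed.

## 1. Introduction

Consider the following system on $\mathbb R^2$:

$$
\begin{aligned}
&\rho_t+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0, &&\text{(1a)}\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\Delta u-\nabla d\cdot\Delta d, &&\text{(1b)}\\
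&d_t+u\cdot\nabla d=\tau:=\Delta d+|\nabla d|^2d,\qquad |d|=1. &&\text{(1c)}
\end{aligned}
$$

Here $d$ takes values in $\mathbb S^2$, and $\nabla d\cdot\Delta d$ has components $\partial_i d\cdot\Delta d$. We require $(\rho,u,d)\to(\tilde\rho,0,d_\infty)$ as $|x|\to\infty$, where $\tilde\rho>0$ and $d_\infty\in\mathbb S^2$ are constants. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^pX$, $CX$ for $L^p(0,T;X)$, $C([0,T];X)$.

The data have the same limits at infinity and satisfy

$$
\begin{gathered}
\rho_0\ge0,\qquad (\rho_0-\tilde\rho,\,u_0,\,\nabla d_0)\in H^2,\qquad \operatorname{div}u_0=0,\qquad |d_0|=1,\\
\Delta u_0-\nabla P_0-\nabla d_0\cdot\Delta d_0=\sqrt{\rho_0}\,g\quad\text{for some }\nabla P_0,\ g\in L^2 .
\end{gathered}\tag{2}
$$

As in [LZ], a *strong solution* on $[0,T]$ satisfies (1) almost everywhere, has $\rho\ge0$ and $\nabla P\in CL^2\cap L^2H^1$, and has the regularity

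$$
\begin{gathered}
\rho-\tilde\rho,\ u,\ \nabla d\in CH^2,\qquad \rho_t,\ d_t\in L^\infty H^1,\qquad \sqrt\rho\,u_t\in L^\infty L^2,\\
u\in L^2H^3,\qquad u_t\in L^2H^1,\qquad d_t\in L^2H^2 .
\end{gathered}\tag{3}
$$

Set $D=\|\nabla d\|^2$ and $E=\|\sqrt\rho\,u\|^2+D$, with initial values $D_0$ and $E_0$.

**Theorem.** *Assume (2) and*

$$D_0\,e^{E_0/4}<1.\tag{4}$$

*Then for every $T<\infty$ there is a strong solution on $[0,T]$. It is unique, up to adding a function of time to $P$.*

This contains the main theorem of Liu and Zhang [LZ, Theorem 1.1], which has the same conclusion under the stronger hypothesis $D_0e^{2E_0}\le 1/16$.

### Previous work

Put $U=(u,\nabla d)$. The proof in [LZ] quotes local existence, adapted without proof from the bounded-domain result of Wen and Ding [WD]. It then has four stages:

1. The energy law and smallness bound $\nabla U$ in $L^2L^2$.
2. $U$ is bounded in $L^\infty H^1$.
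3. Using stage 2, the time-differentiated equations bound $U$ in $L^\infty H^2$.
4. Linear estimates give the remaining norms.

Stage 2 is the main one. Following Huang and Wang [HW], it uses a space-time Brezis–Wainger inequality and an argument on short time intervals.

Later work treats stage 2 differently. Lü, Shi and Zhong [LSZ], following an idea of Desjardins, test the momentum equation with the material derivative and control the pressure by the div-curl lemma and Hardy–BMO duality. This method was applied to (1) with vacuum at infinity, under an angle condition in [LLTZ] and for small energy in [LiLZ]. Lei and Wang [LW] recently used it for large $\mathbb S^1$-valued directors, including the case $\tilde\rho>0$. J. Li [Li] treats strictly positive density under the angle condition. All these proofs contain both stages 2 and 3.

### What is new

We replace stages 2 and 3 together by the single inequality

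$$
W'+\|\nabla U_t\|^2\le C\,(1+\|\nabla U\|^2)\,W\log W,\tag{5}
$$

where

$$
W=3+\|\sqrt\rho\,u_t\|^2+\|\nabla d_t\|^2+\|Q\|^2,\qquad Q=U\otimes\nabla U .
$$

Three observations make this possible.

- With the extra term $\|Q\|^2$, the equations give $\|U\|_{H^2}^2\le CW$ without any prior $H^1$ bound.
- The cancellation of the coupling terms in the energy law survives differentiation in time.
- The pointwise bound $|\nabla d|^2\le|\Delta d|$ lets all remaining error terms be covered by one pointwise estimate.

The proof of (5) takes about a page. It replaces Lemmas 2.4, 3.3 and 3.4 of [LZ], which involve five differential inequalities and two Gronwall arguments. It uses no space-time logarithmic inequality, time subdivision, Hardy space or pressure estimate. Stage 1 is also shortened, to the monotonicity of $De^{E/4}$. We do not recover the decay rates that the Hardy–BMO method gives; these are not part of the theorem of [LZ].

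Sections 2 and 3 replace all the a priori estimates of [LZ]. Section 4 supplies the routine existence and uniqueness theory that [LZ] quotes.

Several ingredients are classical. Estimating $u_t$ directly from the energy bound is Ladyzhenskaya's approach for constant density [La]. The logarithmic Gronwall argument is due to Brezis and Gallouët [BG], and Ozawa and Visciglia [OV] combine it with modified energies for dispersive equations. The compatibility condition and the approximation by positive densities follow Choe and Kim [CK].

## 2. Tools

### Two elementary inequalities

For scalar or vector $f\in H^1$, Ladyzhenskaya's inequality holds in the form

$$\|f\|_4^4\le\tfrac12\|f\|^2\|\nabla f\|^2.\tag{6}$$

Indeed, for $f\in C_c^\infty$ we have $|f(x)|^2\le\int_{\mathbb R}|f||\partial_if|\,dx_i$ for $i=1,2$. Multiplying these bounds and integrating gives $\|f\|_4^4\le\|f\|^2\|\partial_1f\|\|\partial_2f\|$, and (6) follows.

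**Lemma 1.** *Let $f\in H^2$, $v\in H^1$ and $N\ge3$. Put $k=\sqrt{\log N}\,\|f\|_{H^1}+N^{-1/2}\|f\|_{H^2}$. Then, with an absolute constant $C$,*

$$\|f\|_\infty\le Ck,\qquad \big\||v||\nabla f|\big\|\le Ck\|v\|_{H^1}.$$

*Proof.* Split a function as $h=h_\flat+h_\sharp$, with frequencies $|\xi|\le N$ and $|\xi|>N$ respectively. Then

$$
\|h_\flat\|_\infty\le C\sqrt{\log N}\,\|h\|_{H^1},\qquad
\|h_\sharp\|_\infty\le CN^{-1}\|h\|_{H^2},\qquad
\|h_\sharp\|_4\le N^{-1/2}\|\nabla h\|.
$$

The first two bounds are Cauchy–Schwarz applied to $\int|\hat h|$. The third follows from (6) and $\|h_\sharp\|\le N^{-1}\|\nabla h\|$. Taking $h=f$ gives the first claim. For the second, use
$\||v||\nabla f|\|\le\|v_\flat\|_\infty\|\nabla f\|+\|v_\sharp\|_4\|\nabla f\|_4$. ∎

### Standard linear facts

Let $\Pi_\infty$ be the Leray projector onto divergence-free fields. For $n\in\mathbb N$, let $\Pi_n$ be $\Pi_\infty$ followed by the Fourier cutoff to the square $[-n,n]^2$. These are orthogonal projections in $L^2$ that commute with derivatives.

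We use the Sobolev embeddings, the product rules $H^2\cdot H^j\subset H^j$ for $j=0,1,2$, the $L^2$ theory of the heat equation, and three textbook facts.

**(R)** The $\Pi_n$, $n\le\infty$, are uniformly bounded on $L^4$, and $\|\nabla^2f\|_4\le C\|\Delta f\|_4$ for $f\in H^2$. This follows from the $L^4$ boundedness of the Hilbert and Riesz transforms [S].

**(L)** If $f\in L^2H^{j+1}$ and $f_t\in L^2H^{j-1}$, then $f\in CH^j$, and the usual formula for $\frac d{dt}\|f\|_{H^j}^2$ holds [LM].

**(T)** Let $u\in L^1H^3$ be divergence-free and $\rho_0-\tilde\rho\in H^2$. Then (1a) has a unique solution with $\rho-\tilde\rho\in L^\infty H^2$. It conserves $\inf\rho$, $\sup\rho$ and $\|\rho-\tilde\rho\|$, and $\rho-\tilde\rho\in CH^2$ [BCD, Chapter 3]. Differentiating (1a) twice gives

$$\|\rho(t)-\tilde\rho\|_{H^2}\le\|\rho_0-\tilde\rho\|_{H^2}\exp\Big(C\int_0^t\|\nabla u\|_{W^{1,4}}\,ds\Big).$$

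## 3. The a priori estimates

Fix $n\le\infty$. By a *solution* we mean a triple $(\rho,u,d)$ with $\rho\ge0$ and regularity (3) that satisfies (1a), (1c) and

$$
u=\Pi_nu,\qquad \Delta u=\Pi_nF,\qquad\text{where } F=\rho(u_t+w)+\nabla d\cdot\Delta d,\quad w=u\cdot\nabla u.\tag{7}
$$

For $n=\infty$ this is (1b). Allowing finite $n$ costs nothing, because we test (7) only with $u$ and $u_t$.

In this section, $C$ and the constants in $\lesssim$ depend only on upper bounds for $\tilde\rho$, $1/\tilde\rho$, $\|\rho_0-\tilde\rho\|_{H^2}$ and $E_0$. In particular they do not depend on $n$.

By (T), $\rho\lesssim1$. Also, by (6),

$$\tilde\rho\|v\|^2\le\|\sqrt\rho\,v\|^2+\|\rho-\tilde\rho\|\,\|v\|_4^2\le\|\sqrt\rho\,v\|^2+C\|v\|\|\nabla v\|.$$

Hence

$$\|v\|_{H^1}\lesssim\|\sqrt\rho\,v\|+\|\nabla v\|\qquad\text{for }v\in H^1.\tag{8}$$

Since $|d|=1$, we have $d\cdot\Delta d=-|\nabla d|^2$. Therefore $\tau\perp d$ and, pointwise,

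$$|\Delta d|^2=|\tau|^2+|\nabla d|^4.\tag{9}$$

### 3.1. Energy

**Lemma 2.** *Every solution satisfies $E'=-2\|\nabla u\|^2-2\|\tau\|^2$. If (4) holds, then $\int_0^T\|\nabla U\|^2dt\le E_0$.*

*Proof.* Testing (7) with $u$ and (1c) with $-\Delta d$ gives

$$\tfrac12\tfrac{d}{dt}\|\sqrt\rho\,u\|^2+\|\nabla u\|^2=-I,\qquad \tfrac12D'+\|\tau\|^2=I,$$

where

$$I=\int(u\cdot\nabla d)\cdot\Delta d=-\int\partial_ju_i\,\partial_id\cdot\partial_jd\le\|\nabla u\|\,\|\nabla d\|_4^2.$$

Adding the two identities proves the first claim.

By (6) and (9), $\|\nabla d\|_4^4\le\frac12D\,(\|\tau\|^2+\|\nabla d\|_4^4)$. So, as long as $D\le1$, we have $\|\nabla d\|_4^4\le D\|\tau\|^2$ and

$$D'\le2\sqrt D\,\|\nabla u\|\|\tau\|-2\|\tau\|^2\le\tfrac12D\|\nabla u\|^2\le-\tfrac14DE'.$$

Thus $De^{E/4}$ is nonincreasing as long as $D\le 1$. By (4), $D$ never reaches $1$. Now (9) gives $\|\nabla^2d\|^2=\|\Delta d\|^2\le2\|\tau\|^2$, so $\|\nabla U\|^2\le-E'$. ∎

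### 3.2. The main inequality

**Proposition 3.** *Every solution satisfies (5). No smallness is needed.*

*Proof.* Put $a=\sqrt\rho\,|u_t|+|\nabla d_t|+|Q|$, so that $\|a\|\lesssim\sqrt W$. Note that $|Q|=|U||\nabla U|$. By (8) and $E\le E_0$,

$$\|U\|_{H^1}\lesssim1+\|\nabla U\|,\qquad \|U_t\|_{H^1}\lesssim\sqrt W+\|\nabla U_t\|.\tag{10}$$

*Step 1: $W$ controls the $H^2$ norm.* Clearly $|F|\lesssim a$. By (9), $|\nabla d|^3\le|\nabla d||\Delta d|\lesssim|Q|$, so the gradient of (1c) gives $|\nabla\Delta d|\lesssim a$. Hence $\|\nabla^2U\|=\|\Delta U\|\lesssim\sqrt W$. Together with (10) and $\|\nabla U\|^2\le\|U\|\|\Delta U\|$, this gives

$$\|U\|_{H^2}\lesssim\sqrt W.\tag{11}$$

Set

$$K=(1+\|\nabla U\|)\sqrt{\log W}\ge1,\qquad B(V)=|U||\nabla V|+|V||\nabla U|.$$

By (10) and (11), Lemma 1 with $f=U$ and $N=W$ yields

$$\|U\|_\infty\lesssim K,\qquad\|B(V)\|\lesssim K\|V\|_{H^1}.\tag{12}$$

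*Step 2: the derivative of $W$.* Differentiate (7) and (1c) in time, test with $u_t$ and $-\Delta d_t$ respectively, and use $\rho_t=-\operatorname{div}(\rho u)$. (Section 4.1 checks that this is legitimate in the class (3).) We get

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\sqrt\rho\,u_t\|^2+\|\nabla u_t\|^2
&=-\int\rho u\cdot\nabla\big(\tfrac12|u_t|^2+w\cdot u_t\big)-\int\rho w_t\cdot u_t\\
&\quad-\int(u_t\cdot\nabla d_t)\cdot\Delta d-\int(u_t\cdot\nabla d)\cdot\Delta d_t,\\
\tfrac12\tfrac d{dt}\|\nabla d_t\|^2+\|\Delta d_t\|^2
&=\int\big(u\cdot\nabla d_t-(|\nabla d|^2d)_t\big)\cdot\Delta d_t+\int(u_t\cdot\nabla d)\cdot\Delta d_t .
\end{aligned}
$$

The last terms of the two identities cancel. Therefore $\frac12W'+\|\nabla U_t\|^2=\int R$, where

$$
\begin{aligned}
R={}&-\rho(u\cdot\nabla w)\cdot u_t-\rho(u\cdot\nabla u_t)\cdot(u_t+w)-\rho w_t\cdot u_t\\
&-(u_t\cdot\nabla d_t)\cdot\Delta d+\big(u\cdot\nabla d_t-(|\nabla d|^2d)_t\big)\cdot\Delta d_t+Q\cdot Q_t .
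\end{aligned}
$$

*Step 3: a pointwise bound.* We have $|w|\lesssim a$, and the product rule gives

$$|\nabla w|\lesssim B(\nabla U),\qquad|w_t|+|Q_t|\lesssim B(U_t).$$

By (1c) and (9),

$$|\nabla d|^2|d_t|\le|\nabla d|^2\big(|\Delta d|+|u||\nabla d|\big)\le\big(|\nabla d|^2+|u||\nabla d|\big)|\Delta d|\lesssim|U||Q|.$$

Hence $|(|\nabla d|^2d)_t|\lesssim a|U|$. So the first term of $R$ is at most $Ca|U|B(\nabla U)$ in absolute value, and each of the others is at most $CaB(U_t)$:

$$|R|\lesssim a\,\big(|U|\,B(\nabla U)+B(U_t)\big).$$

By Cauchy–Schwarz and (10)–(12),

$$\int|R|\lesssim\sqrt W\,\big(K^2\|U\|_{H^2}+K\|U_t\|_{H^1}\big)\lesssim K^2W+K\sqrt W\,\|\nabla U_t\|.$$

Young's inequality gives $W'+\|\nabla U_t\|^2\lesssim K^2W$, which is (5). ∎

### 3.3. The remaining norms

**Corollary 4.** *Suppose $T+W(0)+\int_0^T\|\nabla U\|^2dt\le A$. Then all the norms in (3), and $\|U\|_{L^2H^3}$, are bounded in terms of $A$ and the constants of this section.*

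*Proof.* By (5), $(\log\log W)'\lesssim1+\|\nabla U\|^2$, so $W$ is bounded. Integrating (5) and using (10) and (11) then bounds $U$ in $L^\infty H^2$ and $U_t$ in $L^2H^1$.

It follows that $u_t+w$ and $\nabla d\cdot\Delta d$ are bounded in $L^2H^1$, so $F$ is bounded in $L^2L^4$. By (7) and (R), $\nabla u$ is bounded in $L^2W^{1,4}$. Then (T) bounds $\rho-\tilde\rho$ in $L^\infty H^2$, and hence $\rho_t=-u\cdot\nabla\rho$ in $L^\infty H^1$. Now $F$ is bounded in $L^2H^1$, so $u$ is bounded in $L^2H^3$.

Finally, write (1c) as

$$d_t-\Delta d=G:=|\nabla d|^2d-u\cdot\nabla d.$$

Since $G$ is bounded in $L^\infty H^2$, $d_t$ is bounded in $L^\infty H^1$. The bound on $U_t$ then controls $d_t$ in $L^2H^2$, and hence $\Delta d$ in $L^2H^2$. ∎

Under (4), Lemma 2 and Corollary 4 give the full global a priori estimate.

## 4. Existence and uniqueness

### 4.1. Differentiation in time

We justify Step 2 of Proposition 3 for any solution, and show that $\sqrt\rho\,u_t\in CL^2$.

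By (3), $Q_t$ and $d_{tt}=\Delta d_t+G_t$ lie in $L^2L^2$. With (L), this justifies differentiating $\|Q\|^2$ and $\|\nabla d_t\|^2$.

For the velocity, write (7) as $\Pi_n(\rho u_t)=\Pi_nJ$, where $J=\Delta u-\rho w-\nabla d\cdot\Delta d$. By (3) and (1a), $J_t\in L^2H^{-1}$ and $\rho_t\in CH^1$. Let $\partial^h$ be the difference quotient in time. We take $h>0$ on $[0,2T/3]$ and $h<0$ on $[T/3,T]$.

On either interval, $v^h=\partial^hu\to u_t$ in $L^2H^1$. Moreover $\Pi_n(\rho v^h_t)=\Pi_nf^h$, where

$$f^h=\partial^hJ-(\partial^h\rho)\,u_t(\cdot+h)\ \longrightarrow\ J_t-\rho_tu_t\quad\text{in }L^2H^{-1}.$$

For $z=v^h-v^{h'}$ we obtain

$$\tfrac d{dt}\|\sqrt\rho\,z\|^2=2\langle f^h-f^{h'},z\rangle+\int\rho_t|z|^2.$$

As $h,h'\to0$, both $\|\sqrt\rho\,z\|^2$ and its derivative tend to $0$ in $L^1(dt)$. So $\|\sqrt\rho\,z\|\to0$ uniformly, and $\sqrt\rho\,u_t\in CL^2$. The same computation for $v^h$ gives, in the limit,

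$$\tfrac d{dt}\|\sqrt\rho\,u_t\|^2=2\langle J_t,u_t\rangle-\int\rho_t|u_t|^2.$$

This is the identity used in Step 2. In particular, $W$ is absolutely continuous on $[0,T]$.

### 4.2. Approximate solutions

Fix $n<\infty$. We solve (1a), (1c), (7) with data $(\rho_0+\frac1n,\Pi_nu_0,d_0)$ and far-field density $\tilde\rho+\frac1n$.

All $H^j$ norms are equivalent on $X_n=\Pi_nL^2$. For $u\in CX_n$, let $\rho[u]\ge\frac1n$ be the density given by (T). The $L^2$ estimate for a difference of two densities gives

$$\|\rho[u](t)-\rho[v](t)\|\le\int_0^t\|u-v\|_\infty\|\nabla\rho[v]\|\,ds.$$

The operator $M_\rho v=\Pi_n(\rho v)$ on $X_n$ is symmetric and at least $\frac1n$. So it is invertible, and $\|M_\rho^{-1}-M_\sigma^{-1}\|_{X_n\to X_n}\le C_n\|\rho-\sigma\|$. Consider the integral equations

$$
\begin{aligned}
u(t)&=\Pi_nu_0+\int_0^tM_{\rho[u]}^{-1}\,\Pi_n\big(\Delta u-\rho[u]\,w-\nabla d\cdot\Delta d\big)\,ds,\\
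d(t)&=e^{t\Delta}d_0+\int_0^te^{(t-s)\Delta}G\,ds .
\end{aligned}
$$

On bounded sets of pairs $(u,d-d_0)\in C(X_n\times H^3)$, the first integrand is Lipschitz into $CX_n$, and $G$ is Lipschitz into $CH^2$. For $t\le1$ we have

$$\|e^{t\Delta}\|_{H^2\to H^3}\le Ct^{-1/2},\qquad\|e^{t\Delta}d_0-d_0\|_{H^3}\le C\|\nabla d_0\|_{H^2}.$$

The contraction principle therefore gives a fixed point, for a time depending only on $n$, $\tilde\rho$ and a bound for $\|(\rho_0-\tilde\rho,u_0,\nabla d_0)\|_{H^2}$. It has $u\in C^1X_n$, and the heat equation gives $d_t\in CH^1\cap L^2H^2$. So (3) holds.

The function $\phi=|d|^2-1\in CH^2$ satisfies

$$\phi_t+u\cdot\nabla\phi=\Delta\phi+2|\nabla d|^2\phi,\qquad\phi(0)=0.$$

Testing with $\phi$ gives $\phi=0$. We thus have a solution $(\rho^n,u^n,d^n)$ in the sense of Section 3.

To bound $W(0)$, test (7) at $t=0$ with $v=u^n_t(0)\in X_n$. The compatibility condition in (2) gives

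$$\int\rho^n(0)|v|^2=\int\big(\sqrt{\rho_0}\,g-\rho^n(0)\,w^n(0)\big)\cdot v.$$

Since $\rho_0\le\rho^n(0)$, it follows that $\|\sqrt{\rho^n(0)}\,v\|\le\|g\|+C\|u_0\|_{H^2}^2$. The other terms of $W(0)$ are bounded in terms of $\|(u_0,\nabla d_0)\|_{H^2}$, by (1c). Hence $W(0)$ is bounded uniformly in $n$.

### 4.3. Passage to the limit

The approximate initial energies tend to $E_0$, so the approximate data satisfy (4) for large $n$. By Lemma 2 and Corollary 4, these approximate solutions extend to all times. On each $[0,T]$ they obey the bounds of Corollary 4 uniformly in $n$.

By Arzelà–Ascoli, a subsequence of $(\rho^n,u^n,d^n,\nabla d^n)$ converges locally uniformly on $\mathbb R^2\times[0,T]$. The bounded derivatives converge weakly, and the limit $(\rho,u,d)$ inherits the bounds and takes the initial data.

Each nonlinear term is a product of bounded, locally uniformly convergent factors and at most one weakly convergent factor. So (1a) and (1c) pass to the limit, and $F^n\rightharpoonup F$ in $L^2L^2$. Since the self-adjoint operators $\Pi_n$ converge strongly to $\Pi_\infty$, (7) holds with $n=\infty$.

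By (L), $U\in CH^2$, and by (T), $\rho-\tilde\rho\in CH^2$. Thus (3) holds. Define

$$\nabla P=\Delta u-F=(\Pi_\infty-\mathrm{Id})F.$$

This lies in $L^2H^1$, and in $CL^2$ by Section 4.1. Finally, $\rho-\tilde\rho$, $u$ and $d-d_0$ belong to $H^2$ at each time, so they vanish at infinity. This proves existence.

### 4.4. Uniqueness

Let $(\rho,u,d)$ and $(\bar\rho,\bar u,\bar d)$ be strong solutions with the same data. Their difference $(r,v,\delta)$ satisfies

$$
\begin{aligned}
r_t+u\cdot\nabla r&=-v\cdot\nabla\bar\rho,\\
\rho(v_t+u\cdot\nabla v)-\Delta v+\nabla(P-\bar P)&=-r(\bar u_t+\bar u\cdot\nabla\bar u)-\rho v\cdot\nabla\bar u-\nabla\delta\cdot\Delta\bar d-\nabla d\cdot\Delta\delta,\\
\delta_t-\Delta\delta&=S-v\cdot\nabla d,
\end{aligned}
$$

where $S=|\nabla d|^2d-|\nabla\bar d|^2\bar d-\bar u\cdot\nabla\delta$. With constants now depending on the two solutions, $\|S\|\le C\|\delta\|_{H^1}$.

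Test the three equations with $r$, $v$ and $\delta-\Delta\delta$, and add. The terms $\pm\int(v\cdot\nabla d)\cdot\Delta\delta$ cancel. Put

$$Z=\|r\|^2+\|\sqrt\rho\,v\|^2+\|\delta\|_{H^1}^2,\qquad m=1+\|\bar u_t\|_4\in L^2(0,T).$$

The functions $\nabla\bar\rho$, $\nabla\bar u$, $\bar u\cdot\nabla\bar u$, $\Delta\bar d$ and $\nabla d$ lie in $L^\infty L^4$. Hölder's inequality therefore gives

$$\tfrac12Z'+\|\nabla v\|^2+\|\Delta\delta\|^2\le Cm\sqrt Z\,\big(\sqrt Z+\|v\|_4+\|\Delta\delta\|\big).$$

By (8), $\|v\|_4\le C(\sqrt Z+\|\nabla v\|)$. Hence $Z'\le Cm^2Z$. Since $Z(0)=0$, we get $Z=0$. The last display then gives $\nabla v=0$, so $v=0$. The Theorem is proved. ∎

## 5. The other two theorems of Liu and Zhang

The remaining results of [LZ] follow quickly. Assume only (2).

By (5) and (11), $W'\lesssim W^3$. So Section 4 gives a unique local strong solution, for a time depending only on $\tilde\rho$ and bounds for $\|g\|$ and $\|(\rho_0-\tilde\rho,u_0,\nabla d_0)\|_{H^2}$. If the maximal existence time $T^*$ is finite, then

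$$\int_0^{T^*}\|\Delta d\|^2dt=\infty.\tag{13}$$

Otherwise the energy law and Corollary 4 would bound the solution up to $T^*$. We could then restart it near $T^*$, with $g=\sqrt\rho\,(u_t+w)$, and continue beyond $T^*$.

**Serrin criterion** [LZ, Theorem 1.2]. Let $2<r\le\infty$, $2\le s<\infty$ and $\frac1r+\frac1s\le\frac12$. Put $p=\frac{2r}{r-2}\le s$, with $p=2$ if $r=\infty$. By the Hölder, Gagliardo–Nirenberg and Young inequalities,

$$\|\nabla d\|_4^4\le\|\nabla d\|_r^2\|\nabla d\|_p^2\le C\|\nabla d\|_r^2\|\Delta d\|^{4/r}\le\tfrac12\|\Delta d\|^2+C\|\nabla d\|_r^p .$$

By (9), $\|\Delta d\|^2\le2\|\tau\|^2+C(1+\|\nabla d\|_r^s)$. So by (13) and the energy law, $T^*<\infty$ forces $\int_0^{T^*}\|\nabla d\|_r^s\,dt=\infty$.

**Angle condition** [LZ, Theorem 1.3]. Suppose the third component of $d_0$ is at least $\varepsilon>0$. The maximum principle preserves this bound. As in [LZ], we use the theorem of Lei, Li and Zhang [LeLZ, Theorem 1.5]: if $d:\mathbb R^2\to\mathbb S^2$ has $\nabla d\in H^1$, $\|\nabla d\|^2\le E_0$ and $d_3\ge\varepsilon$, then $\|\nabla d\|_4^4\le(1-\eta)\|\Delta d\|^2$ for some $\eta=\eta(E_0,\varepsilon)>0$. By (9), $\eta\|\Delta d\|^2\le\|\tau\|^2$. This rules out (13), so the solution is global.
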